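# Charge delocalization between the Fermi glass and the Wigner crystal in two dimensions: a proof for all system sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strongly disordered spinless fermions with unscreened Coulomb repulsion are more delocalized at intermediate coupling than on either side of it. For hopping $t$, disorder $W$ and repulsion $U$, the mean variance of a site occupation in the exact ground state is asymptotic to $2\pi tU/W^2$ when $t\ln(W/t)\ll U\ll W/\ln(W/t)$. It is parametrically smaller in the Fermi glass and falls again for $U\gg W$. The results hold at every filling, uniformly in the system size.

Electrons hopping with amplitude $t$ on a square lattice can be frozen in two ways. A random potential of width $W\gg t$ traps them in a Fermi glass, while a dominant Coulomb repulsion $U$ locks them into a Wigner arrangement. Benenti, Waintal and Pichard [1] diagonalized four fermions on $6\times6$ clusters and reported a third state between these limits. It lies between two values $r_s^F$ and $r_s^W$ of $r_s=U/(2t\sqrt{\pi\nu})$, where $\nu$ is the filling. Its signatures were the persistent currents, and a spreading of the charge over more sites when the ground state reorganizes. We prove that this spreading is a property of the bulk. We measure it by the mean quantum variance $Q$ of a site occupation. With $\Lambda=\ln(W/t)$, $Q$ is of order $(t/W)^2\Lambda$ in the Fermi glass. For $t\Lambda\ll U\ll W/\Lambda$ it obeys $Q\simeq2\pi tU/W^2$, and gains a factor as large as $W/(t\Lambda^2)$. It drops again once $U$ is well above $W$. The intermediate state contains a finite density of bonds, each sharing one electron coherently, and we obtain the distribution of their amplitudes.

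The evidence for this effect has so far been numerical. Vojta, Epperlein and Schreiber [2] found that repulsion raises the conductance of strongly disordered clusters. Vasseur and Weinmann [3] obtained a non-monotonic participation ratio for four particles and discussed levels mixed by a single hop, leaving the thermodynamic limit open. Recently Babbar, Li and Das Sarma [4], with four electrons on $8\times8$ sites and a diagnostic equivalent to $Q$, found a nearly liquid stripe between an Anderson solid and a Wigner solid. The microemulsions proposed for the clean gas [5] have a different origin. The closest analytical idea is that of Shklovskii and Efros [6]: repulsion widens the energy window in which a pair of sites holds exactly one electron. Their counting suggests a law linear in $U$, but it treats all other electrons as spectators. In a Coulomb glass, moving one charge can create a polaron [7] or start an avalanche [8]. We control both effects in the exact many-body ground state, without assuming localization, screening or a spectral gap.

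Our model is defined on an $L\times L$ torus, $L\ge4$, by

$$H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+\sum_iv_in_i+\frac U2\sum_{i\ne j}\frac{(n_i-\nu)(n_j-\nu)}{r_{ij}}.\tag{1}$$

Here $0<\nu<1$, $W\ge2t$, and the $v_i$ are independent and uniform in the box $[-\nu W,(1-\nu)W]$. Two conventions differ from Ref. [1]. The particle number is free, the filling being set by the background and the position of the box. We also use the chord distance of Refs. [4,9], normalized to one between neighbors: $r^2=[\sin^2(\pi d_1/L)+\sin^2(\pi d_2/L)]/\sin^2(\pi/L)$ for a displacement $(d_1,d_2)$. This is a Euclidean distance in $\mathbb R^4$, and lies between $2/\pi$ and $1$ times the minimum image distance.

Brackets denote the ground state average, with equal weights in case of degeneracy, and a bar denotes the ensemble average. Put

$$\rho_x=\langle n_x\rangle,\qquad g_{xy}=\langle c_x^\dagger c_y\rangle,\qquad q_x=\rho_x(1-\rho_x),\qquad Q=\overline{q_x}.$$

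For $N$ particles, the number of occupied sites $\xi_s=N^2/\sum_x\rho_x^2$ of Ref. [1] satisfies $\sum_xq_x=N(1-N/\xi_s)$. Constants $C$ depend only on $\nu$, and every limit below is uniform in $L$. We prove three statements.

**(I)** For all $U\ge0$,

$$Q\le\min\left\{\frac{4t}W,\ C\,\frac{t\,(U+t\Lambda)}{W^2}\right\}.\tag{2}$$

At $U=0$, $Q\ge(8-o(1))\,t^2\Lambda/W^2$ as $t/W\to0$.

**(II)** If $t\Lambda/U\to0$ and $U\Lambda/W\to0$, then, for neighbors $x,y$ and fixed $0<\gamma<1/2$,

$$Q=(1+o(1))\frac{2\pi tU}{W^2},\qquad \mathrm{Prob}(|g_{xy}|>\gamma)=(1+o(1))\frac{2tU}{W^2}\sqrt{\gamma^{-2}-4}.\tag{3}$$

**(III)** If $U\ge W$ and $L\ge(U/W)^{1/3}$, then

$$Q\le C\frac tW\left[\Big(\frac WU\Big)^{1/3}+\Big(\frac UW\Big)^6\Big(\frac tW\Big)^{1/2}\right].\tag{4}$$

At $U=W\Lambda^6$, for instance, (4) gives $Q\le Ct/(W\Lambda^2)$. This is far below the values of order $t/(W\Lambda)$ reached in (3), so $Q$ is non-monotonic in $r_s$.

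We begin with an individual sample, of ground state energy $E$. For a set $B$ of sites, let $T_B$ be the sum of the hopping terms touching $B$. Its norm is at most $2t$ for one site, $7t$ for two neighbors, and $4t|B|$ in general. The cut Hamiltonian $H_B=H-T_B$ conserves the occupation pattern $\sigma$ of $B$. Let $P_\sigma$ project on this pattern and let $e_B(\sigma)$ be its lowest energy. The potentials in $B$ enter $e_B$ only through $\sum_{i\in B}v_i\sigma_i$. Since $T_B$ has zero mean in a state of definite pattern,

$$\min e_B-\|T_B\|\le E\le\min e_B.\tag{5}$$

The same comparison holds between two nested cuts, in each sector of the smaller one.

A ground state $\Psi$ obeys $(H_B-E)P_\sigma\Psi=-P_\sigma T_B\Psi$. Hence, if $P$ projects on patterns with $e_B\ge E+M$,

$$\langle P\rangle\le(\|T_B\|/M)^2.\tag{6}$$

Now replace $\sigma$ by $\sigma'$ in $P_\sigma\Psi$, leaving the other sites untouched, and use the result as a trial state. If the operator $\Omega$ is the change of potential energy, this gives

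$$\langle P_\sigma\Omega\rangle\ge(e_B(\sigma')-E)\langle P_\sigma\rangle-\|T_B\|.\tag{7}$$

Cutting out one site defines a threshold $\mu_x$, independent of $v_x$, by $e_x(1)-e_x(0)=v_x-\mu_x$. Let $\epsilon_x=|v_x-\mu_x|$, and let $s_x=1$ for $v_x<\mu_x$ and $s_x=0$ otherwise. Let $k_x$ be the value of $e_x(0)-E$ at $v_x=\mu_x$. The energy $E$ is concave in $v_x$ with slope $\rho_x$, and approaches $e_x(0)$ or $e_x(1)$ as $v_x\to\pm\infty$. Integrating the slope, and using (5) and (6), we get

$$q_x\le|\rho_x-s_x|\le\frac{4t^2}{\epsilon_x^2},\qquad\int_{\mathbb R}|\rho_x-s_x|\,dv_x=2k_x\le4t.\tag{8}$$

Thus $\overline{|\rho_x-s_x|}\le4t/W$, in the spirit of Wegner's estimate [10]. This proves the first bound in (2). It holds for any subset of bonds and any interaction that is a function of the occupations. We also have

$$k_x\le2t\sum_{y\sim x}|g_{xy}|_{v_x=\mu_x},\qquad q_x\ge\sum_{y\ne x}|g_{xy}|^2,\tag{9}$$

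where $y\sim x$ denotes the four neighbors. The first inequality follows from $E\ge e_x(0)+\langle T_x\rangle$ at threshold. The second holds because the real symmetric matrix $g$ lies between $0$ and $1$.

Cutting out two neighbors $x,y$ gives four energies $e_{ab}$, with $a=n_x$ and $b=n_y$. Write

$$e_{10}-e_{00}=v_x-\alpha,\qquad e_{01}-e_{00}=v_y-\beta,\qquad J=e_{11}+e_{00}-e_{10}-e_{01},$$

where $\alpha,\beta,J$ depend on neither $v_x$ nor $v_y$. Define

$$\delta=e_{10}-e_{01},\qquad\Delta=\max(e_{01}-e_{00},\,e_{10}-e_{11})=\max(v_y-\beta,\,\beta-J-v_y).$$

The quantity $\Delta$ does not depend on $v_x$. It is negative when $v_y$ lies in a window of length $J_+=\max(J,0)$. Since $E\le e_{00},e_{11}$, we have $\max(e_{10},e_{01})\ge E+\Delta$. Together with $|g_{xy}|^2\le\langle P_{10}\rangle\langle P_{01}\rangle$ and (6), this gives

$$|g_{xy}|\le\min(1/2,\ 7t/\Delta_+).\tag{10}$$

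Let $f(u)$ be the ground state energy of the remaining sites as a function of their potentials $u$, and set

$$\Gamma(\theta)=2f(u)-f(u+\theta)-f(u-\theta).$$

The function $f$ is concave and its gradient $\rho(u)$ has components in $[0,1]$. Therefore $\Gamma$ is convex in $\theta$ and $0\le\Gamma(\theta)\le\|\theta\|_1$. Take $\theta^x_z=U/r_{xz}$ and $u=v+(\frac12-\nu)(\theta^x+\theta^y)$. Up to terms affine in $a,b$, the energy $e_{ab}$ equals $Uab+f\big(u+(a-\frac12)\theta^x+(b-\frac12)\theta^y\big)$. Hence

$$J=U+\Gamma_{xy}-\Gamma\Big(\frac{\theta^x+\theta^y}2\Big)\le U+\Gamma_{xy},\qquad\Gamma_{xy}=\Gamma\Big(\frac{\theta^x-\theta^y}2\Big).\tag{11}$$

The energy $\Gamma_{xy}$ measures how much the other electrons relax after a hop from $x$ to $y$.

When this relaxation is small, the bond is a two-level system. Fix a small $\eta>0$ and suppose

$$\Delta\le-t/\eta,\qquad\Gamma_{xy}\le\eta t.\tag{12}$$

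Give the bond a variable amplitude $\tau>0$, and let $E_2=\frac12(e_{10}+e_{01})-\sqrt{\delta^2/4+\tau^2}$. As a trial state, take the two-level ground state times the ground state of the other sites in the potential $u$. Its mean energies in the sectors $10$ and $01$ exceed $e_{10}$ and $e_{01}$ by nonnegative amounts whose sum is $\Gamma_{xy}$. So $E\le E_2+\eta t$.

For the converse, remove the six other bonds touching $x,y$. The Hamiltonian is then at least $E_2$ for $n_x+n_y=1$, and at least $E_2+t/\eta$ otherwise. The removed terms have norm at most $6t$ and only connect these two subspaces. So $E\ge E_2-36\eta t$. Both bounds hold for every $v_x$ and $\tau$. The energy $E$ is concave in these variables, with slopes $\rho_x$ and $-2g_{xy}$. Comparing difference quotients of step $\sqrt\eta\,t$ at $\tau=t$ yields

$$\left|g_{xy}-\frac t{\sqrt{\delta^2+4t^2}}\right|+\left|q_x-\frac{t^2}{\delta^2+4t^2}\right|\le C\sqrt\eta\qquad\text{for all }v_x.\tag{13}$$

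We now turn to the ensemble and bound the avalanches. Let $f$ be the ground state energy of any Hamiltonian to which (8) applies. Let the $u_z$ be independent and uniform on intervals of length $W$, with arbitrary centers. We claim that, for every $\theta$ and $\zeta>0$,

$$\mathrm{Prob}(\Gamma(\theta)>\zeta t)\le(4+56/\zeta)\,\|\theta\|_1/W,\tag{14}$$

$$\overline{\Gamma(\theta)}\le C\|\theta\|_1(\|\theta\|_2/W)^{2/3}.\tag{15}$$

To prove (14), we push each potential in the direction that stabilizes its occupation:

$$S(u)_z=u_z+2|\theta_z|(1-2\rho_z(u)).$$

Concavity gives $(u-u')\cdot(\rho(u)-\rho(u'))\le0$. Fix the coordinates with $\theta_z=0$. This monotonicity shows that $S$ does not decrease distances in the norm $(\sum_zu_z^2/|\theta_z|)^{1/2}$, which is Minty's observation [11]. Hence $S$ is injective and does not decrease volumes.

Let $m_z\in\{0,1\}$ be the integer nearest to $\rho_z(u)$, and let $G=\sum_z|\theta_z||\rho_z(u)-m_z|$. By (8), $\overline G\le4t\|\theta\|_1/W$. Put $u^\pm=S(u)\pm\theta$ and $w_z=2|\theta_z|(1-2m_z)\pm\theta_z$. Then $\|u^\pm-u-w\|_1\le4G$ and $|\theta_z|\le|w_z|\le3|\theta_z|$. Moreover $w_z$ has the sign of $\rho_z(u^\pm)-m_z$. Monotonicity between $u$ and $u^\pm$ now gives

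$$\sum_z|\theta_z||\rho_z(u^\pm)-m_z|\le w\cdot(\rho(u^\pm)-\rho(u))+w\cdot(\rho(u)-m)\le4G+3G.$$

At the point $S(u)$ we therefore have $\Gamma(\theta)\le\theta\cdot(\rho(u^-)-\rho(u^+))\le14G$. Consider the set of $u$ for which $14G\le\zeta t$ and each $u_z$ is at least $2|\theta_z|$ from the ends of its interval. The map $S$ sends it into the part of the box where $\Gamma\le\zeta t$. By Markov's inequality, its complement has probability at most the right side of (14). This proves (14).

For (15), we use that a small shift hardly changes a smooth distribution, as in Ref. [12]. Let $\xi=(\|\theta\|_2/W)^{2/3}$. We may assume $\xi\le1/2$, since otherwise $\Gamma\le\|\theta\|_1$ suffices. Let $\psi$ rise linearly from $0$ to $1$ over a length $\xi W$ at each end of the interval, and equal $1$ in between. Write the uniform density as the mixture $\psi^2/W+(1-\psi^2)/W$. The second component has weight $4\xi/3$. The first, once normalized, has Fisher information $I\le24/(\xi W^2)$.

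Split $\theta=\theta'+\theta''$ according to whether a site is drawn from the first or the second component. Then $\Gamma(\theta)\le\frac12\Gamma(2\theta')+\|\theta''\|_1$, and the last term has mean $\frac43\xi\|\theta\|_1$. Also

$$\Gamma(2\theta')=\int_0^12\theta'\cdot[\rho(u-2\lambda\theta')-\rho(u+2\lambda\theta')]\,d\lambda.$$

Given the splitting, the laws of the two arguments differ by at most $4\sqrt I\|\theta\|_2$ in $L^1$, by the Cauchy–Schwarz inequality. The mean of $\Gamma(2\theta')$ is thus at most $8\sqrt I\|\theta\|_1\|\theta\|_2$, and (15) follows.

We apply these bounds to dipole fields. Suppose $|\theta_z|\le A/r_{xz}^2$, with $\theta_z=0$ for $r_{xz}<R$, where $R\ge1$. The restriction $\theta^{(k)}$ to the shell $2^kR\le r_{xz}<2^{k+1}R$ has $\|\theta^{(k)}\|_1\le CA$ and $\|\theta^{(k)}\|_2\le CA/(2^kR)$. Convexity gives $\Gamma(\theta)\le\sum_kp_k\Gamma(\theta^{(k)}/p_k)$ for normalized weights $p_k\propto2^{-k/2}$. By (15),

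$$\overline{\Gamma(\theta)}\le CA\,(A/RW)^{2/3}.\tag{16}$$

The field defining $\Gamma_{xy}$ has $A\le U$ by the triangle inequality, so

$$\overline{\Gamma_{xy}}\le CU(U/W)^{2/3}.\tag{17}$$

In regime (II), split this field at $R=(W/t)^2$ and use convexity again. The outer part contributes $o(t)$ on average, by (16). The inner part has $\|\theta\|_1\le CU\Lambda=o(W)$, so (14) applies to it. Therefore

$$\Gamma_{xy}/t\to0\quad\text{in probability in regime (II).}\tag{18}$$

Statement (I) now follows. By (8)–(10),

$$WQ\le2\overline{k_x}\le2\sum_{y\sim x}\overline{\min(t,\,14t^2/\Delta_+)}.$$

Integrating each term over $v_y$ bounds it by $(t\overline{J_+}+Ct^2\Lambda)/W$. For $U\le W$, (11) and (17) give $\overline{J_+}\le CU$. For $U>W$ the first bound in (2) implies the second.

At $U=0$ we have $\mu_x=0$, and $g$ commutes with the one-body Hamiltonian. The $xy$ element of this commutator, with (9), gives

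$$|v_x-v_y||g_{xy}|\ge t|\rho_x-\rho_y|-3t(\sqrt{q_x}+\sqrt{q_y}).$$

If $v_x$ and $v_y$ have opposite signs and moduli above $Kt$, the right side is at least $t(1-C/K)$ by (8). The integral of $(v_x-v_y)^{-2}$ over this region is $2\Lambda+O(1)$ at fixed $K$. Summing over four neighbors in (9) and letting $K\to\infty$ completes (I).

For (II) we must still show that the polarons do not close the window $J$. Let $\Phi_x=U\sum_{z\ne x}(n_z-\nu)/r_{xz}$ and $h_x=v_x+\Phi_x$. Changing $n_x$ from $a$ to $1-a$ costs $\Omega=(1-2a)h_x$. Inequality (7), with $E\le e_x(a)$, shows that

$$\Pi_x^a=\langle P_a(1-2a)(\Phi_x+\mu_x)\rangle+2t\ge0.$$

These two quantities play the role of polaron energies. Since $\nu-n_x=\nu P_0-(1-\nu)P_1$, they obey the exact sum rule

$$\nu\Pi_x^0+(1-\nu)\Pi_x^1+(\rho_x-\nu)\mu_x=2t-\langle(n_x-\nu)\Phi_x\rangle.\tag{19}$$

We average (19). Replacing $\rho_x$ by $s_x$ costs at most $6t$, by (8) and $|\mu_x|\le W+\epsilon_x$. The average of $s_x-\nu$ over $v_x$ is $\kappa$, defined as $\mu_x/W$ clipped to $[-\nu,1-\nu]$, and $\kappa\mu_x\ge W\kappa^2$. Let $n_x^0$ be the indicator of $v_x<0$, and let $d=\overline{|\rho_x-n_x^0|}$. Then $d\le4t/W+\overline{|\kappa|}$.

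By translation invariance, the mean of $\langle(n_x-\nu)\Phi_x\rangle$ is twice the Coulomb energy per site. We bound it from below in Onsager's manner [13], writing for $\ell\ge1$

$$\frac1r=\int_0^{1/\ell}e^{-sr}ds+\frac{e^{-r/\ell}}r.$$

The kernel $e^{-sr}$ is positive definite on Euclidean space for $s\ge0$ [14]. The first term therefore contributes at least $-U/\ell$, its omitted diagonal part. The $n_x^0$ are independent with mean $\nu$, so $\overline{\langle(n_x-\nu)(n_z-\nu)\rangle}\ge-2d$ for $z\ne x$. The second term thus contributes at least $-CU\ell d$. Choosing $\ell=d^{-1/2}$, we obtain

$$\nu\overline{\Pi_x^0}+(1-\nu)\overline{\Pi_x^1}+W\overline{\kappa^2}\le8t+CU\sqrt d.\tag{20}$$

In regime (II), $d\le1$ in (20) gives $\overline{\kappa^2}\to0$. Hence $\mu_x/W\to0$ in probability and $d\to0$. A second use of (20) gives $\overline{\Pi_x^a}=o(U)$.

To pass from one site to the bond, suppose $v_x<\mu_x$ and $v_y>\mu_y$. Put $p=\langle P_{10}\rangle$ and $\Pi=\Pi_x^1+\Pi_y^0$. Inequality (7) for the changes $11\to01$ and $00\to01$ gives $\langle-P_{11}h_x\rangle\ge-7t$ and $\langle P_{00}h_y\rangle\ge-7t$. By the definition of $\Pi_x^a$,

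$$\langle-P_{10}h_x\rangle\le\Pi_x^1+\epsilon_x+7t,\qquad\langle P_{10}h_y\rangle\le\Pi_y^0+\epsilon_y+7t.$$

Next apply (7) to $10\to01$, where $\Omega=h_y-h_x-U$, and to $10\to10$:

$$p\,(e_{01}-E+U)\le\Pi+\epsilon_x+\epsilon_y+21t,\qquad p\,(e_{10}-E)\le7t.$$

By (5), $e_{00}-E\ge\epsilon_x$ and $e_{11}-E\ge\epsilon_y$. Altogether,

$$J\ge U-\big[\Pi+28t+(1-p)(\epsilon_x+\epsilon_y)\big]/p.\tag{21}$$

Condition on $v_x<-\nu W/2$ and $v_y>(1-\nu)W/2$. This event has a fixed positive probability and is independent of $J$. With probability tending to one, $\mu_x$ and $\mu_y$ are $o(W)$. Then $\epsilon_x$ and $\epsilon_y$ are of order $W$, and $1-p\le Ct^2/W^2$ by (8). So (21) gives $J\ge U-o(U)$ in probability, while (11) and (17) give the opposite bound.

Finally, $v_x-\mu_x$ is within $3t$ of $\min(e_{10},e_{11})-\min(e_{00},e_{01})$, which lies between $v_x-\alpha$ and $v_x-\alpha+J$. Thus $|\alpha-\mu_x|\le|J|+3t$, and likewise $|\beta-\mu_y|\le|J|+3t$. We conclude that, in probability,

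$$J/U\to1,\qquad\alpha/W\to0,\qquad\beta/W\to0.\tag{22}$$

We can now count the resonating bonds. Fix $\eta$ and put $K=\eta^{-1/4}$. By (18) and (22), with probability tending to one, $\Gamma_{xy}\le\eta t$, $J=(1+o(1))U$, and the region $\Delta\le-t/\eta$, $|\delta|\le Kt$ of the $(v_x,v_y)$ plane lies inside the box. This region has length $J-2t/\eta$ in $v_y$, and (13) holds throughout it. Since

$$\int_{\mathbb R}\frac{t^2\,d\delta}{\delta^2+4t^2}=\frac{\pi t}2,$$

summing over four neighbors in (9) gives $Q\ge(1-C\eta^{1/4}-o(1))\,2\pi tU/W^2$.

For the upper bound on $\int q_x\,dv_x$ we distinguish three cases, all independent of $v_x$.

- *Some neighbor satisfies (12).* For each neighbor this has probability at most $(U+\eta t)/W$. Here $|v_x-\mu_x-\delta|\le3t$. Using (13) for $|\delta|\le Kt$ and (8) beyond, the integral is at most $\pi t/2+C\eta^{1/4}t$.
- *Some neighbor has $\Delta\le t/\eta$ but violates (12).* By (11), this has probability at most $[4t/\eta+U\,\mathrm{Prob}(\Gamma_{xy}>\eta t)+\overline{\Gamma_{xy}}]/W$ for each neighbor. That is $o(U/W)$ by (17) and (18). The integral is at most $4t$.
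- *All neighbors have $\Delta>t/\eta$.* By (8)–(10) the integral is at most $\sum_y28t^2/\Delta$. This contributes at most $Ct^2\Lambda/W=o(tU/W)$ on average.

Dividing by $W$ and letting $\eta\to0$ proves the law for $Q$ in (3).

The law for $g_{xy}$ follows from the same three cases, applied to one bond. In the first, (13) shows that $|g_{xy}|>\gamma$ on a set of $v_x$ whose length tends to $2t\sqrt{\gamma^{-2}-4}$, in units of $t$, as $\eta\to0$. This set lies in the region used for the lower bound. In the second, the length is at most $4t/\gamma$, by (8) and (9). In the third, $|g_{xy}|\le7\eta<\gamma$. This completes (II).

On the Wigner side, resonating bonds become rare because two soft hops in the same row attract each other. This is a stability argument of the kind used for dipoles in Ref. [7]. If $|\mu_x|>2W$, then $q_x\le4t^2/W^2$. By (8), (9) and lattice symmetry,

$$Q\le\frac{4t^2}{W^2}+\frac{16t}W\,\overline{\mathbf 1(|\mu_x|\le2W)\,|g_{xy}|_{v_x=\mu_x}},\tag{23}$$

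where $y$ is the right neighbor of $x$. Take a row segment of $\ell=\lfloor(U/20W)^{1/3}\rfloor$ sites. Cut out the disc $B$ of radius $R=(U/W)^3$ centered on its first site. We may assume $\ell\ge2$ and $\|T_B\|\le W$, since otherwise (2) implies (4).

For a bond $xy$ of the segment, let $\sigma^0$ and $\sigma^1$ minimize $e_B$ with $n_x=0$ and $n_x=1$. They do not depend on $v_x$. In either sector, the difference between the best energies with $n_z=1$ and $n_z=0$ is $v_z$ plus a quantity independent of $v_z$. Hence, except with probability $CR^2M/W$, all other patterns of that sector lie at least $M$ higher. This is the isolation argument of Ref. [15].

Call the bond active if $|\mu_x|\le2W$ and $\sigma^0,\sigma^1$ differ exactly by a hop along it. If the two patterns are isolated and do not differ by this hop, (6) gives $|g_{xy}|\le CR^2t/M$. With $M=\sqrt{tW}$, the average in (23) is at most

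$$\mathrm{Prob}(\text{active})+CR^2\sqrt{t/W}.\tag{24}$$

At the actual value of $v_x$, the minimizer $\sigma^*$ of $e_B$ is $\sigma^0$ or $\sigma^1$. For an active bond, the other pattern lies higher by at most $\epsilon_x+\|T_B\|\le4W$. The unrelaxed cost of the hop is a constant plus $\theta\cdot\rho$, where $\theta$ is its dipole field outside $B$. Reversing the hop in the upper state gives a trial state for $\sigma^*$. So this cost is at most $4W$ when evaluated with the density of the upper state.

Now let $f$ be the ground state energy of $H_B$. Consider any two states with energy at most $f+4W$ and densities $\rho,\rho'$. Using them as trial states for the potentials $v\pm16\theta$ gives

$$16\,|\theta\cdot(\rho-\rho')|\le8W+\Gamma(16\theta).$$

By (16), $\Gamma(16\theta)\le8W$ except with probability $C(U/W)^{5/3}R^{-2/3}=C(W/U)^{1/3}$. Outside this exception, the hop on an active bond costs at most $5W$ in the ground state of $H_B$ itself.

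Two such hops in the same direction involve four different sites. At distance $r$, their interaction is $U[2V(r)-V(r+1)-V(r-1)]$, where $V(r)=\sin(\pi/L)/\sin(\pi r/L)$. Since $V''(r)\ge2/(\pi r^3)$, this interaction is at most $-2U/(\pi\ell^3)<-10W$. Performing both hops would lower the ground state energy of $H_B$, which is impossible. So at most two of the $\ell-1$ bonds are active and not exceptional. Averaging (24) over the segment and inserting it in (23) gives (4), which is statement (III).

We have identified the intermediate state through the density rather than through the sign of the persistent current. Ref. [1] suggested that Leggett's one-dimensional sign rule [16] extends to two dimensions above $r_s^F$, and perturbative rules exist at strong coupling [17]. No rule can fix the sign on all tori. Take $\nu=1/2$ on an $L_1\times L_2$ torus with $L_1$ odd and $L_2$ even, and a flux $\phi$ along the first direction. Up to a constant in $H$, the map $c_j\to(-1)^{j_1+j_2}c_j^\dagger$ sends $v$ to $-v$ and exchanges $\phi=0$ with $\phi=\pi$. The sensitivity $E(0)-E(\pi)$ is therefore odd in $v$. Paramagnetic and diamagnetic samples are equally likely at every $r_s$, also at fixed particle number $L_1L_2/2$.

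In summary, the delocalization seen in four-particle clusters between the Fermi glass and the Wigner crystal persists at every system size, and obeys the explicit laws (3). It sets in at $r_s^F\sim\ln(W/t)/\sqrt\nu$ and recedes at $r_s^W\sim W/(t\sqrt\nu)$, the latter up to logarithms. The two scales separate without bound as the disorder grows. They are crossovers at fixed $W/t$: we do not prove a thermodynamic singularity, a metallic conductance, or long-range order on the Wigner side. We have no matching lower bound for $U\gg W/\Lambda$, and (4) is informative only for $U\ll W(W/t)^{1/12}$. The value $W/t=15$ of Ref. [1] is too small for our asymptotic laws to be quantitative. At strong disorder, the ground state at intermediate $r_s$ is distinguished from both limits by a density of order $tU/W^2$ of bonds on which the Coulomb repulsion holds one resonating electron.

---

[1] G. Benenti, X. Waintal and J.-L. Pichard, *New state of the matter between the Fermi glass and the Wigner crystal in two dimensions*, arXiv preprint (December 1998); Phys. Rev. Lett. **83**, 1826 (1999).

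[2] T. Vojta, F. Epperlein and M. Schreiber, Phys. Rev. Lett. **81**, 4212 (1998).

[3] G. Vasseur and D. Weinmann, arXiv:cond-mat/0406758.

[4] A. Babbar, Z.-J. Li and S. Das Sarma, arXiv:2601.03521.

[5] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[6] B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **54**, 218 (1981).

[7] A. L. Efros, J. Phys. C **9**, 2021 (1976); S. D. Baranovskii, B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980).

[8] M. Goethe and M. Palassini, arXiv:1808.01466.

[9] Z. Á. Németh and J.-L. Pichard, arXiv:cond-mat/0509771.

[10] F. Wegner, Z. Phys. B **44**, 9 (1981).

[11] G. J. Minty, Duke Math. J. **29**, 341 (1962).

[12] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[13] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[14] I. J. Schoenberg, Trans. Amer. Math. Soc. **44**, 522 (1938).

[15] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987).

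[16] A. J. Leggett, in *Granular Nanoelectronics*, edited by D. K. Ferry et al. (Plenum, New York, 1991), p. 297.

[17] F. Selva and D. Weinmann, arXiv:cond-mat/0003202.
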